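\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\wpr}{\succcurlyeq}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\Large\bf Transitive or Bilinear: Continuous Preferences on\\[3pt] Mixture Sets without a Consistency Postulate}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} We determine what continuity and convexity imply for a preference relation when neither completeness nor any form of transitivity is assumed. On a convex set of any dimension, a non-trivial, reflexive, mixture-continuous and Archimedean relation that is linear and convex is complete. If it has even one cycle, it has a skew-symmetric bilinear (SSB) representation on the whole set. The symmetry axiom in Fishburn's (1982) characterization of SSB utility is therefore redundant for every cyclic preference. When no element is indifferent to all others, his remaining two axioms admit only the transitive betweenness preferences and the SSB preferences. The alternative persists when indifference is thick: on a finite-dimensional open convex set, each connected component of a continuous preference with convex contour sets is an interval order or is bilinear.

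\medskip
\noindent{\it Journal of Economic Literature} Classification Numbers: C00, D01, D81

\noindent{\it Mathematics Subject} Classification Numbers: 91B08, 91B16, 52A20

\noindent{\it Running Title:} Transitive or Bilinear

\tableofcontents

\section{Introduction}

Eilenberg (1941), Sonnenschein (1965) and Schmeidler (1971) discovered that continuity has behavioral content: on a connected set, it turns a part of rationality into the whole. Khan and Uyan{\i}k (2021) develop this finding into the Eilenberg--Sonnenschein (ES) program. Galaabaatar, Khan and Uyan{\i}k (2018), henceforth GKU, carry the program to the mixture sets of Herstein and Milnor (1953), extending the completeness theorems of Dubra (2011), Karni and Safra (2015) and McCarthy and Mikkola (2018). All of these results on mixtures start from some transitivity. GKU reduce the amount considerably; for a linear relation, their Corollary 2 needs only transitive indifference. We ask what continuity delivers when this last assumption is withdrawn.

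It cannot deliver transitivity, because two well-known families of preferences have linear indifference sets. One consists of the transitive betweenness preferences of Fishburn (1983) and Dekel (1986). The other consists of the SSB preferences of Fishburn (1982), for which $x$ is preferred to $y$ when $\phi(x,y)>0$ for a skew-symmetric bilinear $\phi$, and which may cycle. Fishburn derives the second family from three axioms: continuity, dominance and symmetry. The first two are qualitative and hold in both families. The third is an exact relation among mixing weights, and has remained in later axiomatizations such as that of Brandl and Brandt (2020). Without it, each lottery appears free to have an indifference hyperplane of its own, and one expects a large class of preferences lying beyond the two families.

We show that there is essentially nothing beyond them. Theorem \ref{t:complete} obtains completeness with no transitivity at all. Theorem \ref{t:ssb} shows that a single cycle, located anywhere, forces an SSB representation everywhere. Its hypotheses are weaker than Fishburn's first two axioms. Together with a description of the acyclic case in Theorem \ref{t:acyclic}, this answers the question above. Continuity makes the agent decisive, and it makes her consistent unless she is an SSB agent or regards some lottery as indifferent to every other. Thus the transitive family has arbitrary functions as parameters, while a cyclic preference over $n$ prizes is fixed by $n(n-1)/2$ numbers.

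Theorem \ref{t:thick} removes linearity as well. It classifies, on finite-dimensional open convex sets, all continuous preferences whose four contour sets are convex, including those with thick indifference. Each connected piece of such a preference is an interval order or is cut out by a bilinear function. No algebraic axiom is needed for this conclusion.

The closest earlier work, besides GKU and Fishburn (1982, 1983, 1988), is that of Nakamura (2001). He studies the convex structure common to the two families, and singles out acyclicity and the existence of a universally indifferent gamble as the conditions that matter for their axiomatization.\footnote{Our account of that paper rests on its abstract and opening paragraphs.} We borrow his term, and we claim no priority for Theorem \ref{t:acyclic}, which is the easy half of the alternative. To our knowledge Theorems \ref{t:complete}, \ref{t:ssb} and \ref{t:thick} are new. Section 3 states the results, Section 4 applies them, Section 5 proves them, and Section 6 shows by example that the hypotheses are needed.

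\section{Notational and Conceptual Preliminaries}

Throughout, $X$ is a convex subset of a real vector space of arbitrary dimension, and $x\lambda y=\lambda x+(1-\lambda)y$ for $\lambda\in[0,1]$. General mixture sets are taken up in Observation \ref{o:mixture}.

A relation $\wpr$ on $X$ has asymmetric part $\succ$ and symmetric part $\sim$. We write $x\bowtie y$ when neither $x\wpr y$ nor $y\wpr x$. The relation is {\it complete} if $\bowtie$ is empty and {\it non-trivial} if $\succ$ is not. A {\it cycle} is a list $x_1\succ x_2\succ\dots\succ x_k\succ x_1$. An element is {\it universally indifferent} if it is indifferent to every element of $X$.

\begin{definition}
A relation $\wpr$ on $X$ is
\begin{enumerate}[(i),itemsep=0pt]
\item {\it mixture-continuous} if $\{\lambda: x\lambda y\wpr z\}$ and $\{\lambda: z\wpr x\lambda y\}$ are closed for all $x,y,z$;
\item {\it Archimedean} if, whenever $x\succ y$, each $z\bowtie y$ has $x\lambda z\succ y$ for some $\lambda\in(0,1)$, and each $w\bowtie x$ has $x\succ y\delta w$ for some $\delta\in(0,1)$;
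\item {\it linear} if $x\sim y\Leftrightarrow x\lambda y\sim y$ for all $x,y$ and all $\lambda\in(0,1)$;
\item {\it semi-convex} if $x\sim z$ and $y\sim z$ imply $x\lambda y\wpr z$ for all $\lambda$, and {\it semi-concave} if they imply $z\wpr x\lambda y$ for all $\lambda$.
\end{enumerate}
It is {\it admissible} if it is reflexive, satisfies (i)--(iii), and is semi-convex or semi-concave.
\end{definition}

Properties (i)--(iii) are taken from GKU. Property (ii) is weaker than the usual Archimedean axiom and is vacuous for a complete relation. Property (iv) holds if the weak upper contour sets are convex, or the weak lower contour sets are, or the indifference sets are. No part of the definition asserts completeness or transitivity.

\begin{definition}
A relation is {\it flat} if, for all $x,y,z$ and $\lambda\in(0,1)$, whenever two of $x$, $y$, $x\lambda y$ are indifferent to $z$, so is the third. It satisfies {\it betweenness} if, for $\lambda\in(0,1)$, $x\succ y$ implies $x\succ x\lambda y\succ y$, and $x\sim y$ implies $x\sim x\lambda y\sim y$.
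\end{definition}

A reflexive flat relation is linear and semi-convex. A linear relation with transitive indifference is flat.

\begin{definition}
A function on $X\times X$ is {\it bilinear} if it is affine in each argument. A relation is {\it SSB} if there is a bilinear $\phi$ with $\phi(x,y)=-\phi(y,x)$ such that $x\wpr y\Leftrightarrow\phi(x,y)\ge0$.
\end{definition}

Every SSB relation is complete, flat and admissible. The last definition allows indifference to be thick. Write $L(x)=\{y:x\succ y\}$ and $U(y)=\{x:x\succ y\}$.

\begin{definition}
Let $D$ be a finite-dimensional convex set that is open in its affine hull. An asymmetric relation $\succ$ on $D$ is {\it regular} if all the sets $L(x)$ and $U(y)$ are open, are convex, and have convex complements in $D$. It is an {\it interval order} if any two of the sets $L(x)$ are nested.
\end{definition}

The conditions defining regularity are the continuity and convexity assumptions of Brandl and Brandt (2020). An interval order is transitive.

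\section{The Results: Presentation and Discussion}

We begin with decisiveness.

\begin{theorem}\label{t:complete}
Every non-trivial admissible relation on $X$ is complete.
\end{theorem}

The next result is the central one.

\begin{theorem}\label{t:ssb}
Every admissible relation on $X$ that has a cycle is SSB. Its representation is unique up to a positive multiple.
\end{theorem}

The idea is as follows. In a triangle whose vertices form a cycle, the three indifference lines through the vertices must meet inside the triangle. Their concurrence is an algebraic identity, namely Ceva's. A cycle survives perturbation, so the identity holds on an open set of triples, and this makes the preference bilinear near one point. Indifference hyperplanes extend across the whole choice set, and they carry the bilinear form with them.

\begin{theorem}\label{t:acyclic}
Let $\wpr$ be a non-trivial admissible relation on $X$ with no cycle.
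\begin{enumerate}[\upshape(a),itemsep=0pt]
\item It is transitive on the relative interior of every finite-dimensional convex subset of $X$.
\item If it is flat and has no universally indifferent element, it is transitive on $X$.
\end{enumerate}
\end{theorem}

The three theorems combine into an exact description.

\begin{corollary}\label{c:dichotomy}
Let $\wpr$ be a non-trivial reflexive relation on $X$ with no universally indifferent element. It is mixture-continuous, Archimedean and flat if and only if at least one of the following holds:
\begin{enumerate}[\upshape(a),itemsep=0pt]
\item it is complete, transitive and mixture-continuous, and satisfies betweenness;
\item it is SSB.
\end{enumerate}
\end{corollary}

Recall that a {\it mixture set} is a set with operations $x\lambda y$ such that $x1y=x$, $x\lambda y=y(1-\lambda)x$ and $(x\mu y)\lambda y=x(\lambda\mu)y$. It is isomorphic to a convex set when it also satisfies a cancellation law and the {\it associative} law
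\[
(x\lambda y)\mu z=x(\lambda\mu)\Big(y\,\frac{\mu(1-\lambda)}{1-\lambda\mu}\,z\Big)\qquad(\lambda\mu\ne1);
\]
see Stone (1949) and GKU (Proposition 0). Only the second law matters here, and Example \ref{e:assoc} shows that it does matter.

\begin{observation}\label{o:mixture}
Theorems \ref{t:complete}, \ref{t:ssb} and \ref{t:acyclic}(b) hold on every associative mixture set, with ``affine'' read as ``mixture preserving.''
\end{observation}

Linearity excludes thresholds of discrimination, which are a familiar source of intransitivity. Our last theorem admits them.

\begin{theorem}\label{t:thick}
Let $\succ$ be a regular relation on $D$. Then $\succ$ is an open subset of $D\times D$, and each of its connected components is
\begin{enumerate}[\upshape(a),itemsep=0pt]
\item an interval order, or
\item a connected component of $\{(x,y):\psi(x,y)>0\}$ for some bilinear $\psi$.
\end{enumerate}
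\end{theorem}

Conversely, every asymmetric relation of the form (b) is regular. Example \ref{e:islands} shows why the theorem speaks of components. There is only one component if any two elements that are each worse than something are worse than a common element, as when there are lotteries close to a best prize. In that case, a single failure of transitivity of $\succ$ yields a bilinear $\psi$ such that
\[
L(x)=\{y:\psi(x,y)>0\}\quad\text{whenever } L(x)\neq\emptyset .
\]

\section{Implications for the Antecedent Literature}

GKU assess axiom systems by looking for assumptions that are {\it redundant} and for consequences that are {\it hidden}. We take these in turn.

Fishburn (1982) starts with an asymmetric $\succ$ and lets $x\wpr y$ mean that $y\succ x$ fails. His axioms are the following, with $\lambda\in(0,1)$.
\begin{enumerate}[itemsep=0pt]
\item[(C)] If $x\succ y\succ z$, then $y\sim x\lambda z$ for some $\lambda$.
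\item[(D)] If $x\wpr z$ and $y\wpr z$, then $x\lambda y\wpr z$, strictly if either premise is strict. The same holds with all preferences reversed.
\item[(S)] If $x\succ y\succ z$, $x\succ z$ and $y\sim x\frac12z$, then $x\lambda z\sim x\frac12y$ if and only if $z\lambda x\sim z\frac12y$.
\end{enumerate}
He proves that the three together characterize SSB relations.

\begin{corollary}\label{c:fishburn}
If $\succ$ has a cycle, then {\upshape(C)} and {\upshape(D)} imply {\upshape(S)}.
\end{corollary}

Fishburn (1984) was unsure whether to regard symmetry as a convention or as a testable hypothesis; see the discussion in Brandl and Brandt (2020). The corollary settles its status for the cyclic preferences that the theory was built to accommodate: it has no content beyond (C) and (D). Any result that assumes SSB preferences therefore applies to a cyclic agent who satisfies those two axioms alone. For a recent instance in which the gap between convex and SSB preferences matters, see Becker, Brandt and Rammohan (2026).

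Theorem \ref{t:thick} plays the same role for threshold models. Nakamura (1990) axiomatizes bilinear representations with a threshold, and Brandl and Brandt reach SSB from continuity and convexity by a strengthened symmetry axiom. The theorem describes what those two qualitative conditions allow on their own, on the lotteries with a given finite support.

Turning to hiddenness, Theorem \ref{t:complete} shows that completeness is hidden in the two continuity axioms even for an agent who cycles. Transitivity is hidden too, and behavior on a small part of the choice set can reveal it.

\begin{corollary}\label{c:local}
Let $\wpr$ be non-trivial, admissible and flat, with no universally indifferent element. It is transitive on $X$ if either of the following holds:
\begin{enumerate}[\upshape(a),itemsep=0pt]
\item $X$ is finite-dimensional and $\wpr$ is transitive on some non-empty relatively open subset of $X$;
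\item the restriction of $\wpr$ to some triangle in $X$ is not SSB.
\end{enumerate}
\end{corollary}

By (a), the intransitivities of such an agent cannot be confined to a region of the simplex: if they occur anywhere, they occur in every neighborhood. For (b), note that on a triangle the indifference lines of an SSB relation are concurrent or parallel, as in the weighted utility of Chew (1983). An agent whose lines fail this test on three prizes, as they do under the disappointment aversion of Gul (1991), must be transitive on all lotteries over all prizes.

\section{Proofs of the Results}

Replacing $X$ by $X\times\{1\}$, we assume that it lies in an affine hyperplane that misses the origin. For a finite-dimensional convex set $D$ with linear span $V$, affine functions on $D$ are then linear functionals on $V$, and bilinear functions are bilinear forms on $V$. Topological terms refer to the affine hull of $D$. We write $f\propto g$ when $f$ is a positive multiple of $g$. For open convex $D$ we use four elementary facts.
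\begin{enumerate}[itemsep=0pt]
\item[(E1)] If some functionals have a common zero in $D$, their common zeros in $D$ span the intersection of their kernels.
\item[(E2)] If $f$ takes both signs on $D$, and $f,g$ are positive at the same points of $D$, then $f\propto g$.
\item[(E3)] Say that $f$ and $g$ {\it cross} on $D$ if all four strict sign patterns of $(f,g)$ occur there. This is an open condition. It holds exactly when $f,g$ are linearly independent and have a common zero in $D$. Any two independent members of their span then cross as well.
\item[(E4)] If continuous functions satisfy $\alpha(s)+\beta(t)=\gamma(s+t)$ near a point of $\R^k\times\R^k$, then $\alpha$ and $\beta$ are locally affine, with the same linear part. (This is Pexider's equation; mollify and differentiate.)
\end{enumerate}

The first four lemmas concern an admissible relation. Passing to the inverse relation if necessary, we take it to be semi-convex. The {\it comparison} of $x$ with $y$ is whichever of $\succ,\prec,\sim,\bowtie$ holds between them. Lemma \ref{l:open} is part of Proposition 1 of GKU.

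\begin{lemma}\label{l:open}
The sets of $\lambda$ for which $x\lambda y\succ z$, $z\succ x\lambda y$ and $x\lambda y\bowtie z$ are open in $[0,1]$. Hence the comparison with $z$ is constant on any segment that has no point indifferent to $z$.
\end{lemma}

\begin{proof}
The third set is open by mixture-continuity. Let $x\lambda y\succ z$, and take an interval around $\lambda$ containing no $\beta$ with $z\wpr x\beta y$. Suppose that it contains a $\beta$ with $x\beta y\bowtie z$. Among the $\delta$ between $\lambda$ and $\beta$ with $x\delta y\wpr z$, take the one nearest to $\beta$. Then $x\delta y\succ z$, while every proper mixture of $x\delta y$ and $x\beta y$ is incomparable with $z$. This contradicts the Archimedean property. The second set is treated symmetrically, and the last assertion follows because $[0,1]$ is connected.
\end{proof}

\begin{lemma}\label{l:segment}
If $\lambda>\mu$, then $x\lambda y$ compares with $x\mu y$ as $x$ does with $y$.
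\end{lemma}

\begin{proof}
Linearity, applied twice, gives $x\sim y\Leftrightarrow x\lambda y\sim y\Leftrightarrow x\lambda y\sim x\mu y$. If $x\not\sim y$, move the first point from $x$ to $x\lambda y$ and then the second from $y$ to $x\mu y$. No indifference is met, so Lemma \ref{l:open} applies.
\end{proof}

Let $P$ be the convex hull of finitely many points of $X$, let $D$ be its relative interior, and let $V$ be its span. By Lemma \ref{l:open}, finitely many strict preferences and incomparabilities among points of $P$ survive when the points are moved, one after another, slightly toward a point of $D$. They can therefore be realized in $D$.

\begin{lemma}\label{l:functional}
Let $z\in D$ be strictly better or strictly worse than some point of $P$. Then there is a functional $f_z$ such that, for $y\in P$, we have $z\succ y$, $z\sim y$ or $y\succ z$ according as $f_z(y)$ is positive, zero or negative. In particular, $z$ is comparable with all of $P$.
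\end{lemma}

\begin{proof}
Let $E$ be the space of directions of $P$. For $d\in E$, Lemma \ref{l:segment} shows that the comparison of $z$ with $z+\varepsilon d\in P$ does not depend on $\varepsilon>0$. Call it the type of $d$. By the same lemma, $-d$ has the reverse type. The set $M$ of directions of type $\sim$ is thus closed under scalar multiplication. If $d,e\in M$, semi-convexity gives $z\pm\varepsilon(d+e)\wpr z$ for small $\varepsilon$, so $d+e\in M$. Hence $M$ is a subspace.

By Lemma \ref{l:open}, the type is constant on segments of $E$ that miss $M$. Let $d$ have a strict type. If some $e$ lay outside $M+\R d$, the segments $[d,e]$ and $[e,-d]$ would miss $M$, and $d$ and $-d$ would have the same type. So $M$ is a hyperplane of $E$, and its two sides carry the two strict types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:complete}]
Suppose that $x\succ y$ and $u\bowtie v$. We may assume that the four points lie in the relative interior $D$ of some $P$. Let $w\in D$ satisfy $w\bowtie v$. By Lemma \ref{l:functional}, $x$ is comparable with $w$. The comparison is not strict, since otherwise the same lemma would make $w$ comparable with $v$. Hence $f_x(w)=0$. This applies to $w=u$ and, by Lemma \ref{l:open}, to $w=u\lambda y$ for $\lambda$ near $1$. It follows that $f_x(y)=0$, contrary to $x\succ y$.
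\end{proof}

From now on the admissible relation is non-trivial, and so complete. Set $f_z=0$ when $z\in D$ is indifferent to all of $P$. Then every $z\in D$ has a functional as in Lemma \ref{l:functional}, with $f_z(z)=0$, and the restriction of $\succ$ to $D$ is regular.

\begin{lemma}\label{l:three}
If $\wpr$ is not transitive on $D$, then $D$ contains a cycle of length three. In particular, this is so whenever $P$ contains a cycle.
\end{lemma}

\begin{proof}
Take $x\wpr y\wpr z\succ x$ in $D$, and put $w=y+\varepsilon(2y-x-z)$, which lies in $D$ for small $\varepsilon>0$. Then
\[
f_x(w)=(1+2\varepsilon)f_x(y)-\varepsilon f_x(z)>0,\qquad f_z(w)=(1+2\varepsilon)f_z(y)-\varepsilon f_z(x)<0,
\]
so $x\succ w\succ z\succ x$. A cycle in $P$ can be moved into $D$, where it violates transitivity.
\end{proof}

The next lemma serves both Theorem \ref{t:ssb} and Theorem \ref{t:thick}. For a regular relation, separation shows that each non-empty $L(x)$ has the form $\{f_x>0\}$ and each non-empty $U(y)$ the form $\{g_y>0\}$. These functionals take both signs on $D$, because $D$ is open and no element is preferred to itself.

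\begin{lemma}\label{l:continue}
Let $\succ$ be regular on $D$ and let $\psi$ be a bilinear form of rank at least three. Let $A$ be the open set of those $x\in D$ for which $\psi(x,\cdot)$ takes both signs on $D$. If $L(x)=\{\psi(x,\cdot)>0\}$ for all $x$ in a non-empty open subset of $A$, then this holds for all $x$ in some connected component of $A$.
\end{lemma}

\begin{proof}
Let $G$ be the interior of the set of $x\in A$ with $L(x)=\{\psi(x,\cdot)>0\}$. Let $G'$ be the interior of the set of $y\in D$ with $U(y)=\{\psi(\cdot,y)>0\}$. We claim that, for $x,y\in D$,
\begin{equation}\label{transfer}
\text{if }\psi(x,y)=0,\ \psi(x,\cdot)\ne0\text{ and }\psi(\cdot,y)\ne0,\text{ then } x\in G\Leftrightarrow y\in G'.
\end{equation}
Let $N\subset G$ be a ball around $x$. For every $y'$ near $y$, the functional $\psi(\cdot,y')$ takes both signs on $N$, and $U(y')\cap N=\{\psi(\cdot,y')>0\}\cap N$. By (E2), $g_{y'}\propto\psi(\cdot,y')$. So $y\in G'$. The converse is symmetric.

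It suffices to show that $G$ is closed in $A$. Let $x_n\to x\in A$ with $x_n\in G$. The zeros of $\psi(x,\cdot)$ in $D$ span a hyperplane of $V$, on which the map $y\mapsto\psi(\cdot,y)$ has rank at least two. Choose two such zeros $y,y^*$ with $\psi(\cdot,y)$ and $\psi(\cdot,y^*)$ independent. Since $\psi(x,\cdot)$ takes both signs near $y$, there are $y_n\to y$ with $\psi(x_n,y_n)=0$. Since $\psi(\cdot,y)$ and $\psi(\cdot,y^*)$ cross on every ball around $x$, there are $z_n\to x$ with $\psi(z_n,y_n)=\psi(z_n,y^*)=0$. For large $n$ all the functionals involved are non-zero. Then (\ref{transfer}) gives in turn $y_n\in G'$, $z_n\in G$, $y^*\in G'$ and $x\in G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ssb}]
Fix a $P$ that contains a cycle. By Lemma \ref{l:three}, there is a cycle $a\succ b\succ c\succ a$ in $D$.

\step{Step 1: an identity for cycles.} Every cycle $x\succ y\succ z\succ x$ in $D$ satisfies
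\begin{equation}\label{ceva}
f_x(y)f_y(z)f_z(x)=-f_y(x)f_z(y)f_x(z).
\end{equation}
To see this, let $p$ be the convex combination of $x,y,z$ with weights proportional to the positive numbers
\[
-f_y(z)/f_y(x),\qquad -f_x(z)/f_x(y),\qquad 1 .
\]
Then $f_x(p)=f_y(p)=0$, so $p$ is indifferent to $x$ and to $y$. Thus $f_p$ vanishes at $x$, $y$ and $p$, and hence at $z$. It follows that $f_z(p)=0$, which is (\ref{ceva}). We call $p$ the {\it center} of the cycle.\footnote{That the indifference lines of a cyclic triangle radiate from one point is already part of Fishburn's (1982, 1988) analysis.}

\step{Step 2: a bilinear form near $a$.} For each $x\in D$ with $x\not\sim c$, rescale $f_x$ so that $f_x(c)=-f_c(x)$. Then (\ref{ceva}) with $z=c$ becomes
\begin{equation}\label{skew}
f_x(y)=-f_y(x)\quad\text{whenever } c\succ x\succ y\succ c .
\end{equation}
The set $\{y\in D:a\succ y\succ c\}$ is open and contains $b$, so it contains a basis $b_1=b,b_2,\dots,b_n$ of $V$. Define a bilinear form $\phi$ on $V$ by $\phi(\cdot,b_i)=-f_{b_i}$. The set
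\[
N=\{x\in D:c\succ x\succ b_i\text{ for all }i\}
\]
is open and contains $a$. For $x\in N$, (\ref{skew}) gives $f_x(b_i)=\phi(x,b_i)$ for all $i$, that is, $f_x=\phi(x,\cdot)$. In particular $\phi(x,x)=0$ on $N$. A quadratic form that vanishes on $N$ is zero, so $\phi$ is skew-symmetric. Consequently we also have $f_b=\phi(b,\cdot)$.

\step{Step 3: the interior.} We show that $f_x\propto\phi(x,\cdot)$ for every $x\in D$. Let $R=\{r\in V:\phi(r,\cdot)=0\}$. Its codimension is the rank of $\phi$, which is even and positive. A point $r\in R\cap D$ is indifferent to all of $N$, so $f_r=0$, as required.

Suppose that the rank is at least four. Since $\phi(x,x)=0$, the set $A$ of Lemma \ref{l:continue} is $D\setminus R$. This set is connected, and the lemma gives the claim.

Suppose that the rank is two. The center of the cycle $a,b,c$ is a common zero of the independent functionals $\phi(a,\cdot)$ and $\phi(b,\cdot)$, so it lies in $R$. By (E1), $R\cap D$ spans $R$. For $y\in D\setminus R$, the functional $f_y$ vanishes on $R\cap D$ and at $y$. It is therefore a multiple of $\phi(y,\cdot)$. Evaluating at some $x\in N$ with $\phi(x,y)\ne0$ shows that the multiple is positive.

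Thus the sign of $\phi$ gives the comparison of any two points of $P$, provided one of them is in $D$.

\step{Step 4: the boundary.} Let $x,y\in P$ and $m=x\frac12y$. Suppose first that $x\succ y$, so that $x\succ m\succ y$ by Lemma \ref{l:segment}. Fix $d\in D$. For small $\varepsilon>0$ we have $d\varepsilon x\succ m\succ d\varepsilon y$, and the two outer points lie in $D$. Hence
\[
\varepsilon\phi(d,m)+(1-\varepsilon)\phi(x,m)>0,\qquad \varepsilon\phi(m,d)+(1-\varepsilon)\phi(m,y)>0 .
\]
Adding gives $\phi(x,y)>0$.

Suppose next that $\phi(x,y)>0$ but not $x\succ y$. By completeness and what we have just shown, $x\sim y$, and so $y\sim m$. Since $\phi(x,m)>0>\phi(y,m)$, there is a $d\in D$ with $\phi(d,m)=0$, that is, $d\sim m$. Semi-convexity gives $d\frac12y\wpr m$. But $d\frac12y\in D$ and $\phi(d\frac12y,m)<0$, a contradiction. So $\phi$ represents $\wpr$ on $P$.

\step{Step 5: the whole set.} Let $\phi'$ be another SSB representation on $P$. By (E2), $\phi'(x,\cdot)=\kappa(x)\phi(x,\cdot)$ with $\kappa(x)>0$ for $x\in D\setminus R$. Skew-symmetry gives $\kappa(x)=\kappa(y)$ whenever $\phi(x,y)\neq0$. For any $x,x'\in D\setminus R$ there is a $y\in D$ at which neither $\phi(x,\cdot)$ nor $\phi(x',\cdot)$ vanishes. So $\kappa$ is constant and $\phi'\propto\phi$.

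Now fix one cycle in $X$, with first link $x_1\succ x_2$. Every $P$ containing it carries exactly one SSB representation with $\phi(x_1,x_2)=1$. These representations agree under inclusion, and any finitely many points of $X$ lie in one such $P$. Together they define the required $\phi$ on $X\times X$, and it is unique up to a positive multiple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:acyclic}]
Any three points in the relative interior of a finite-dimensional convex subset of $X$ lie in the relative interior of some $P$. So (a) follows from Lemma \ref{l:three}.

For (b), we first show that $\sim$ is transitive. Otherwise there are $a\sim m\sim b$ with $a\succ b$. Some $w$ is not indifferent to $m$. Reversing the relation and exchanging $a$ with $b$ if necessary, assume that $m\succ w$. The point $k=a\frac12b$ satisfies $a\succ k\succ b$ by Lemma \ref{l:segment}, and $k\sim m$ by flatness. Choose $q=a\lambda w$ with $\lambda<1$ so near $1$ that $q\succ k$. Since $m\sim a$ and $m\succ w$, flatness and Lemma \ref{l:open} give $m\succ q$. Choose $r=m\delta b$ with $\delta<1$ so near $1$ that $r\succ q$. Since $k\sim m$ and $k\succ b$, we get $k\succ r$ in the same way. Then $q\succ k\succ r\succ q$ is a cycle, a contradiction.

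Now suppose that $x\wpr y\wpr z\succ x$. The first two links cannot both be strict, nor both indifferences. If $x\sim y\succ z$, Lemma \ref{l:open} gives an $m\in[x,y]$ with $m\sim z$. Since $m\sim y$, we obtain $y\sim z$, which is false. If $x\succ y\sim z$, argue likewise with $x$ and the segment $[y,z]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dichotomy}]
The ``only if'' part follows from Theorems \ref{t:complete}, \ref{t:ssb} and \ref{t:acyclic}(b), with betweenness supplied by Lemma \ref{l:segment}. A relation as in (a) is linear and has transitive indifference, so it is flat. It is Archimedean because it is complete. An SSB relation has the three properties by inspection.
\end{proof}

\begin{proof}[Proof of Observation \ref{o:mixture}]
The associative law makes finite mixtures well defined (Stone, 1949). So there is a mixture-preserving map $\pi$ onto the mixture set from the convex set of finitely supported lotteries over it. Pull the relation back along $\pi$. All the hypotheses lift, and completeness and transitivity descend.

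In Theorem \ref{t:ssb} it remains to check that $\phi(p,w)=\phi(q,w)$ when $\pi(p)=\pi(q)$. The numbers $\phi(p\lambda r,w)$ and $\phi(q\lambda r,w)$ have the same sign for all $r$ and $\lambda$. Suppose that $\phi(\cdot,w)$ takes both signs. Either $\phi(p,w)=\phi(q,w)=0$, or we may choose $r$ with $\phi(r,w)$ of the opposite sign and compare the zeros in $\lambda$. In both cases we get equality. For general $w$, take an element $m$ of a cycle. The previous case applies to $w\lambda m$ for all small $\lambda$, and the equality extends to $w$ because $\phi$ is affine.
\end{proof}

Theorem \ref{t:thick} needs a different argument, since a thick cycle need not have a center. It is in the spirit of the local forms of the fundamental theorem of projective geometry; see Shiffman (1995) and the discussion of webs in Artstein-Avidan and Slomka (2017). Shiffman's theorem concerns continuous injective maps. Our map $x\mapsto f_x$ need be neither, and it is known to preserve collinearity only where the functionals cross. We therefore argue directly.

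\begin{lemma}\label{l:pencil}
Let $\succ$ be regular on $D$, let $f_x$ and $f_{x'}$ cross, and let $z\in[x,x']$. Then $L(z)\neq\emptyset$, and $f_z$ is a non-negative combination of $f_x$ and $f_{x'}$. Moreover, the map $w\mapsto f_w/\|f_w\|$ is defined on a neighborhood of $z$ in $D$ and is continuous at $z$.
\end{lemma}

\begin{proof}
Each $U(y)$ and its complement are convex, so
\[
L(x)\cap L(x')\subset L(z)\subset L(x)\cup L(x').
\]
The common zeros of $f_x$ and $f_{x'}$ in $D$ thus lie on the boundary of $L(z)$. By (E1), $f_z$ is a linear combination of $f_x$ and $f_{x'}$. The first inclusion makes its coefficients non-negative.

Let $z_n\to z$. Each $y\in L(z)$ lies in $L(z_n)$ for large $n$, since $U(y)$ is open. So $f_{z_n}$ is defined for large $n$, and any limit point $f$ of $f_{z_n}/\|f_{z_n}\|$ is non-negative on $L(z)$. If the $z_n$ lie on the segment, then $f$ is in the span of $f_x$ and $f_{x'}$, and (E3) forces $f\propto f_z$. This gives continuity along the segment.

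In general, $f_z$ crosses one of $f_x,f_{x'}$, say $f_x$. Let $f_x(y)>0>f_z(y)$. By continuity along the segment, some $z'$ strictly between $x$ and $z$ has $y\notin L(z')$. Then $g_y(x)>0\ge g_y(z')$, so $g_y(z)<0$. Hence $y\notin L(z_n)$ for large $n$, and $f(y)\le0$. On the open set $\{f_x>0\}$, therefore, $f_z$ takes both signs, with $f\ge0$ where $f_z>0$ and $f\le 0$ where $f_z<0$. By (E1), $f\propto f_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thick}]
If $x\succ y$, take a simplex in $L(x)$ with $y$ in its interior. Every $x'$ near $x$ is preferred to its vertices, and hence to all its points. So $\succ$ is open. A component that contains $(x,y)$ contains $\{x\}\times L(x)$ and $U(y)\times\{y\}$, and is therefore a regular relation itself. We may thus assume that $\succ$ is non-empty and connected.

\step{Step 1: no crossing.} Suppose that no two of the $f_x$ cross and that no two of the $g_y$ cross. Two open half-spaces of $D$ whose functionals do not cross are nested, are disjoint, or cover $D$. If $L(x)\cup L(x')=D$, then $x'\succ x$ and $x\succ x'$, which is impossible. So any two lower sets are nested or disjoint, and the same is true of upper sets.

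On the set $\{x:L(x)\ne\emptyset\}$, the relation ``$L(x)$ meets $L(x')$'' is transitive. Indeed, suppose that $L(x)$ and $L(x')$ are disjoint and both meet $L(x'')$. Then both are contained in $L(x'')$. For $y\in L(x)$ and $y'\in L(x')$, the sets $U(y)$ and $U(y')$ share $x''$ but are not nested, a contradiction. The equivalence classes of this relation are open, and their union is connected, being a projection of $\succ$. So there is one class. All lower sets are then nested, and (a) holds.

\medskip
Conclusion (b) is unaffected by inverting $\succ$. From now on we may therefore assume that $f_0=f_{x_0}$ and $f_1=f_{x_1}$ cross. Let $W$ be their span. By Lemma \ref{l:pencil}, the direction of $f_z$ moves continuously from $f_0$ to $f_1$ as $z$ runs from $x_0$ to $x_1$. Let $m$ be the last point at which $f_m\propto f_0+f_1$. The direction is not constant on any neighborhood of $m$ in the segment. There are two cases, treated in Step 2 and in Steps 3--5.

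\step{Step 2: $f_z\in W$ for all $z$ in a ball $N$ around $m$.} Let $Z$ be the set of common zeros of $W$ in $D$. Call an open half-space {\it axial} if it is defined by a member of $W$, or equivalently if its boundary contains $Z$. For non-zero $h\in W$, the set $\{y\in D:h(y)=0\}\setminus Z$ consists of two convex pieces $Y_h^+$ and $Y_h^-$, each with $Z$ in its closure. Every member of $W\setminus\R h$ is positive on one piece and negative on the other.

Let $O$ be any open set on which $L(x)$ is axial. For all but countably many lines $\R h$, the set $\{x\in O:f_x\in\R h\}$ has empty interior, because these sets are pairwise disjoint. For such an $h$,
\begin{enumerate}
\item[($*$)] $U(y)\cap O$ is the same for all $y\in Y_h^+$, and is the same for all $y\in Y_h^-$; and these two sets are disjoint, with a union that is dense in $O$.
\end{enumerate}

First take $O=N$. Choose $h$ strictly between two directions taken by $f_z$ on $N\cap[x_0,x_1]$, so that both sets in ($*$) are non-empty. By (E2), $U(y)$ is one fixed half-space $H^+$ for $y\in Y_h^+$, and is the opposite half-space $H^-$ for $y\in Y_h^-$. If $x\in H^+\cup H^-$, then $L(x)$ contains one of $Y_h^\pm$ and misses the other. So $L(x)$ is axial.

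Now take $O=H^+\cup H^-$, which is dense in $D$. An open convex set is determined by its intersection with a dense set. So, for each $h$ satisfying ($*$), the set $U(y)$ is a fixed open convex set $U^\pm$ for $y\in Y_h^\pm$. These two sets are disjoint, their union is dense, and neither is $D$. They are thus opposite half-spaces. Irreflexivity gives $Y_h^\pm\cap U^\pm=\emptyset$. Hence $Z$ meets neither of them, and they are axial.

It follows that $L(y)$ and $U(y)$ are both axial for all $y$ in a dense set $D^*\subset D\setminus Z$. These two half-spaces are disjoint, hence opposite, and $y$ lies in neither. Put
\[
\omega(x,y)=f_0(x)f_1(y)-f_1(x)f_0(y).
\]
For $y\in D^*$, the members of $W$ that vanish at $y$ are the multiples of $\omega(y,\cdot)$. So there is a sign $\sigma(y)$ with $f_y\propto\sigma(y)\omega(y,\cdot)$ and $g_y\propto\sigma(y)\omega(\cdot,y)$. For $y,z\in D^*$, the statement $y\succ z$ is then equivalent both to $\sigma(y)\omega(y,z)>0$ and to $\sigma(z)\omega(y,z)>0$. Hence $\sigma(y)=\sigma(z)$ whenever $\omega(y,z)\ne0$, and $\sigma$ is constant. For any $x\in D$, the open convex sets $L(x)$ and $\{\sigma\omega(x,\cdot)>0\}$ agree on $D^*$, and so coincide. Thus (b) holds with $\psi=\sigma\omega$.

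\step{Step 3: the remaining case, on a plane.} There are now points $x_2$ arbitrarily near $m$ with $f_2=f_{x_2}\notin W$. By Lemma \ref{l:pencil}, we may take $f_2$ as near to $f_0+f_1$ as we wish. Fix $x_3\in[x_0,x_1]$ with $f_{x_3}\propto2f_0+f_1$. Since crossing is an open condition, we can choose $x_2$ so that
\begin{itemize}[itemsep=0pt]
\item $f_0$ crosses every non-zero non-negative combination of $f_1$ and $f_2$;
\item $f_1$ crosses every non-zero non-negative combination of $f_0$ and $f_2$;
\item $f_2$ crosses $f_{x_3}$.
\end{itemize}
Let $T$ be the triangle with vertices $x_0,x_1,x_2$, and let $\lambda_0,\lambda_1,\lambda_2$ be its barycentric coordinates.

Apply Lemma \ref{l:pencil} to the edge $[x_1,x_2]$, and then to the segments joining $x_0$ to that edge. We obtain $f_z\propto\sum_i a_i(z)f_i$ on $T$, with continuous $a_i\ge0$. Where all the $a_i$ are positive, $a_1/a_2$ equals its value at the point where the line from $x_0$ through $z$ meets $[x_1,x_2]$. It is thus a continuous function of $\lambda_1/\lambda_2$. In the same way, $a_2/a_0$ is a continuous function of $\lambda_2/\lambda_0$. Near any such point of the open segment from $x_3$ to $x_2$, the third condition above likewise makes $a_1/a_0$ a continuous function of $\lambda_1/\lambda_0$.

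Along that segment, $(a_0,a_1,a_2)\propto(2\mu,\mu,1-\mu)$, where $\mu$ moves continuously from $1$ to $0$. Choose a point $z^*$ of it at which $0<\mu<1$ and $\mu$ is not locally constant. Taking logarithms in $(a_1/a_2)(a_2/a_0)=a_1/a_0$, we get the equation of (E4) in the variables $\log(\lambda_1/\lambda_2)$ and $\log(\lambda_2/\lambda_0)$. Hence, on a disc $Q\subset T$ around $z^*$,
\begin{equation}\label{power}
f_z\propto k_0\lambda_0^pf_0+k_1\lambda_1^pf_1+k_2\lambda_2^pf_2,\qquad k_i>0 .
\end{equation}
Here $p\ne0$, because $a_1/a_2$ is not locally constant at $z^*$.

We claim that $p=1$. Two distinct points of $Q$ on a line through $x_0$ have independent functionals, by (\ref{power}). These lie in the span of a crossing pair, so they cross. Perturb the two points so that their line passes through no vertex of $T$ and their functionals still cross. By Lemma \ref{l:pencil}, the functions $\lambda_0^p,\lambda_1^p,\lambda_2^p$ are linearly dependent on the segment between them. On this segment $u=\lambda_0/\lambda_2$ ranges over an interval, and $\lambda_1/\lambda_2=\kappa u+\kappa'$ with $\kappa\kappa'\ne0$. So
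\[
c_0u^p+c_1(\kappa u+\kappa')^p+c_2=0
\]
for constants that are not all zero. Differentiating gives $c_0+c_1\kappa(\kappa+\kappa'/u)^{p-1}=0$. If $p\neq1$, this forces $c_0=c_1=0$ and then $c_2=0$. Hence $p=1$.

Therefore $f_z\propto\psi_0(z,\cdot)$ on $Q$, where $\psi_0(z,y)=\sum_ik_i\lambda_i(z)f_i(y)$ is a bilinear form of rank three on $\operatorname{span}T\times V$.

\step{Step 4: from the plane to an open set.} Suppose that $y\in D$ and that $\psi_0(\cdot,y)$ takes both signs on $Q$. Since $U(y)\cap Q=\{\psi_0(\cdot,y)>0\}\cap Q$, (E2) lets us scale $g_y$ so that it extends $\psi_0(\cdot,y)$.

By (E1) and the rank of $\psi_0$, the functional $f_{z^*}$ has zeros $y_1,y_2\in D$ with $\psi_0(\cdot,y_1)$ and $\psi_0(\cdot,y_2)$ independent. These two functionals vanish at $z^*$, so they cross on $Q$. The same then holds for all $y$ near $y_1$ and $y'$ near $y_2$, and so $g_y$ and $g_{y'}$ cross on $D$. Apply Lemma \ref{l:pencil} to the inverse relation. It shows that $g$, with our scaling, is continuous at $y$ and $y'$, and that $g_{(y+y')/2}$ is a combination of $g_y$ and $g_{y'}$. Restriction to $\operatorname{span}T$ identifies the coefficients:
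\[
g_y+g_{y'}=2g_{(y+y')/2}.
\]
By (E4), $y\mapsto g_y$ is affine near $y_1$. So $g_y=\psi(\cdot,y)$ near $y_1$ for a bilinear form $\psi$ on $V$. This form extends $\psi_0$, and so has rank at least three.

\step{Step 5: the whole relation.} Invert $\succ$ and transpose $\psi$, so that $f_x=\psi(x,\cdot)$ on an open set. By Lemma \ref{l:continue}, $L(x)=\{\psi(x,\cdot)>0\}$ for all $x$ in a component $A_0$ of $A$.

No $x^+\in D$ has $\psi(x^+,\cdot)>0$ throughout $D$. Otherwise, move from a point of $A_0$ toward $x^+$, and let $x$ be the first point outside $A$. The functional $\psi(x,\cdot)$ is positive somewhere and does not take both signs, so it is positive throughout the open set $D$. Then $\psi(x',x')>0$ for points $x'\in A_0$ near $x$, which contradicts irreflexivity.

It follows that $A$ is the projection of $\{\psi>0\}$ on the first coordinate. Therefore
\[
K=\{(x,y):x\in A_0,\ \psi(x,y)>0\}
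\]
is a component of $\{\psi>0\}$. It is open and contained in $\succ$. Since $\succ$ is connected, it remains to show that $K$ is closed in $\succ$.

Let $x\succ y$, with $(x,y)$ in the closure of $K$, and suppose that $x\notin A_0$. Then $x\notin A$, so $\psi(x,\cdot)\le0$ on $D$. Since $\succ$ is open, approximating $x$ from within $A_0$ gives $\psi(x,\cdot)\ge0$ near $y$. Hence $\psi(x,\cdot)=0$. Now no $x'\in D$ has $\psi(x',\cdot)<0$ throughout $D$, since $x+\varepsilon(x-x')$ would then be a point $x^+$ of the kind just excluded. So $A=\{x'\in D:\psi(x',\cdot)\ne0\}$. This is the complement of a subspace of codimension at least three, so it is connected and equals $A_0$. Take $x'\in A$ near $x$. Both $x'$ and $2x-x'$ lie in $A_0$ and are preferred to $y$. Yet $\psi(x',y)=-\psi(2x-x',y)$, a contradiction. So $x\in A_0$ and $(x,y)\in K$. Thus $\succ$ equals $K$, and (b) holds.
\end{proof}

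\begin{proof}[Proof of Corollary \ref{c:fishburn}]
By (C) and (D), the comparison with a fixed $z$ along any segment follows the sign of an affine function. So the complete relation $\wpr$ is mixture-continuous and flat, and hence admissible. By Theorem \ref{t:ssb} it is SSB, and every SSB relation satisfies (S) (Fishburn, 1982).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:local}]
Suppose that $\wpr$ is not transitive. By Theorems \ref{t:acyclic}(b) and \ref{t:ssb}, it has a cycle and an SSB representation $\phi$. This rules out (b).

Let $X$ be finite-dimensional. If $\phi$ had rank two, the center of a cycle of length three would be universally indifferent, as in Step 3 of the proof of Theorem \ref{t:ssb}. So the rank is at least four. Any non-empty relatively open set contains a relative interior point $x$ of $X$ with $\phi(x,\cdot)\ne0$. Restriction to a hyperplane lowers the rank by at most two, so the kernel of $\phi(x,\cdot)$ contains $u,v$ with $\phi(u,v)=1$. After subtracting multiples of $x$, we may take $u,v$ to be directions of $X$. For small $\varepsilon>0$ we then have $x+\varepsilon u\sim x\sim x+\varepsilon v$ and $x+\varepsilon u\succ x+\varepsilon v$. This rules out (a).
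\end{proof}

\section{An Appendix of Examples}

\begin{example}[Semi-convexity is needed]
On $\R^2$, let $x\wpr y$ if $x\ge y$ coordinatewise or if $x$ and $y$ share a coordinate. This relation is non-trivial, reflexive, mixture-continuous, Archimedean and linear, but it is incomplete. Next identify $\R^2$ with $\mathbb C$, and let $x\wpr y$ if $\operatorname{Re}\,(x-y)^3\ge0$. This relation has the same five properties, is complete, and has the cycle $0\succ e^{i\pi/3}\succ1\succ0$. Each indifference set is a union of three lines, so it is not SSB.
\end{example}

\begin{example}[Linearity is needed in Theorem \ref{t:ssb}, and components in Theorem \ref{t:thick}]\label{e:islands}
On the open simplex over three prizes, let $x\succ y$ if $x_i>2/3$ and $y_{i+1}>2/3$ for some $i$ modulo $3$. This relation is regular and has a cycle. Its three components are interval orders. If a bilinear $\psi$ represented it, $\psi(x,\cdot)$ would be a multiple of $y_2-2/3$ for all $x$ near the first prize, and hence for all $x$. This fails near the second prize.
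\end{example}

\begin{example}[Universally indifferent elements must be excluded in Corollary \ref{c:dichotomy}]
On the simplex over three prizes, put
\[
h_t(x)=x_1+\tfrac14(1+t^2)x_2-t(x_1+x_2+x_3),
\]
and let $v(x)$ be the unique $t\in[0,1]$ with $h_t(x)=0$. The function $v$ represents a flat, mixture-continuous, complete and transitive relation. The functionals $h_t$, $0<t<1$, span a space of dimension three, whereas a skew-symmetric form on $\R^3$ has rank at most two. So this relation is not SSB.

Now add a fourth prize and declare it indifferent to every lottery. Compare all other lotteries by applying $v$ to their conditional distributions on the first three prizes. The resulting relation is admissible and flat and has no cycle. It is neither transitive nor SSB.
\end{example}

\begin{example}[Associativity is needed in Observation \ref{o:mixture}]\label{e:assoc}
On $\R^2$, keep the usual mixtures except between two points of the line $\ell=\{x_2=1\}$, where we mix linearly in the coordinate $x_1^3$. This is a mixture set, since each of the three axioms involves only one line. Let $x\wpr y$ if $x_1y_2\ge x_2y_1$. This relation has cycles, and it is admissible because segments have only been reparametrized. A mixture-preserving function is affine on every non-horizontal line, and hence on $\R^2$. It must then be constant on $\ell$, and so depends on the second coordinate alone. No such function represents the comparison with $(0,1)$. The relation is therefore not SSB.
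\end{example}

\begin{thebibliography}{99}
\small\setlength{\itemsep}{0pt}
\bibitem{as} Artstein-Avidan, S. and B. A. Slomka (2017): ``The fundamental theorems of affine and projective geometry revisited,'' {\it Communications in Contemporary Mathematics}, 19; arXiv:1604.01762.
\bibitem{bbr} Becker, P., F. Brandt and S. Rammohan (2026): ``Efficient and envy-free random assignment beyond expected utility,'' arXiv:2606.13730.
\bibitem{bb} Brandl, F. and F. Brandt (2020): ``Arrovian aggregation of convex preferences,'' {\it Econometrica}, 88, 799--844; arXiv:1703.05519.
\bibitem{ch} Chew, S. H. (1983): ``A generalization of the quasilinear mean with applications to the measurement of income inequality and decision theory resolving the Allais paradox,'' {\it Econometrica}, 51, 1065--1092.
\bibitem{de} Dekel, E. (1986): ``An axiomatic characterization of preferences under uncertainty: weakening the independence axiom,'' {\it Journal of Economic Theory}, 40, 304--318.
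\bibitem{du} Dubra, J. (2011): ``Continuity and completeness under risk,'' {\it Mathematical Social Sciences}, 61, 80--81.
\bibitem{ei} Eilenberg, S. (1941): ``Ordered topological spaces,'' {\it American Journal of Mathematics}, 63, 39--45.
\bibitem{f82} Fishburn, P. C. (1982): ``Nontransitive measurable utility,'' {\it Journal of Mathematical Psychology}, 26, 31--67.
\bibitem{f83} Fishburn, P. C. (1983): ``Transitive measurable utility,'' {\it Journal of Economic Theory}, 31, 293--317.
\bibitem{f84} Fishburn, P. C. (1984): ``SSB utility theory: an economic perspective,'' {\it Mathematical Social Sciences}, 8, 63--94.
\bibitem{f88} Fishburn, P. C. (1988): {\it Nonlinear Preference and Utility Theory}, Johns Hopkins University Press.
\bibitem{gku} Galaabaatar, T., M. A. Khan and M. Uyan{\i}k (2018): ``Completeness and transitivity of preferences on mixture sets,'' arXiv:1810.02454.
\bibitem{gu} Gul, F. (1991): ``A theory of disappointment aversion,'' {\it Econometrica}, 59, 667--686.
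\bibitem{hm} Herstein, I. N. and J. Milnor (1953): ``An axiomatic approach to measurable utility,'' {\it Econometrica}, 21, 291--297.
\bibitem{ks} Karni, E. and Z. Safra (2015): ``Continuity, completeness, betweenness and cone-monotonicity,'' {\it Mathematical Social Sciences}, 74, 68--72.
\bibitem{ku} Khan, M. A. and M. Uyan{\i}k (2021): ``Topological connectedness and behavioral assumptions on preferences: a two-way relationship,'' {\it Economic Theory}, 71, 411--460.
\bibitem{mm} McCarthy, D. and K. Mikkola (2018): ``Continuity and completeness of strongly independent preorders,'' {\it Mathematical Social Sciences}, 93, 141--145.
\bibitem{n90} Nakamura, Y. (1990): ``Bilinear utility and a threshold structure for nontransitive preferences,'' {\it Mathematical Social Sciences}, 19, 1--21.
\bibitem{n01} Nakamura, Y. (2001): ``Totally convex preferences for gambles,'' {\it Mathematical Social Sciences}, 42, 295--305.
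\bibitem{sc} Schmeidler, D. (1971): ``A condition for the completeness of partial preference relations,'' {\it Econometrica}, 39, 403--404.
\bibitem{sh} Shiffman, B. (1995): ``Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball,'' {\it L'Enseignement Math\'ematique}, 41, 201--215.
\bibitem{so} Sonnenschein, H. (1965): ``The relationship between transitive preference and the structure of the choice space,'' {\it Econometrica}, 33, 624--634.
\bibitem{st} Stone, M. H. (1949): ``Postulates for the barycentric calculus,'' {\it Annali di Matematica Pura ed Applicata}, 29, 25--30.
\end{thebibliography}

\end{document}
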